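\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[british]{babel}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{informal}{Theorem (informal version)}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\alph*)}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Lw}{\mathcal{L}^{\mathrm{w}}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}

\title{Ergodicity and transience for crystal growth\\ with non-monotone deposition rates}
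\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the shape of a crystal in the Gates--Westcott model, where a column with $j$ higher neighbours grows at rate $\beta_j$. In the non-monotone regime $\beta_0<\beta_2<\beta_1$ we identify the smallest width at which the shape fails to be ergodic, in terms of the speeds of narrower crystals, and we decide between transience and null recurrence at that width. This gives a necessary and sufficient condition for ergodicity at all widths. We show that the transition takes place when $\beta_2$ is of order $\sqrt{\beta_0\beta_1}$. For large $\beta_1$ and non-integer $\beta_2/\beta_0$ we classify every width explicitly. The proofs use Lyapunov functions assembled from corrected heights of parts of the crystal.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Overview}

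The Gates--Westcott model describes the edge of a growing polymer crystal (see Section~\ref{sec:crystal}). The crystal consists of $n$ columns in a row, with integer heights; we call $n$ its \emph{width}. Given positive numbers $\beta_0,\beta_1,\beta_2$, a column with exactly $j$ strictly higher neighbours gains one unit of height at rate $\beta_j$, as in Figure~\ref{fig}. The \emph{shape} of the crystal, meaning its profile up to vertical translation, is an irreducible Markov chain. The basic problem is to decide whether this chain is ergodic (positive recurrent), null recurrent, or transient.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.7]
\foreach \p/\h/\q in {1/2/1,2/3/0,3/3/0,4/1/2,5/4/0,6/2/1,7/2/0}{
\draw[fill=black!10] (\p,0) rectangle (\p+1,\h);
\node at (\p+0.5,\h+0.45) {\small$\beta_{\q}$};}
\end{tikzpicture}
\caption{A crystal of width $7$ and its growth rates. The fourth column is a pit.}
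\label{fig}
\end{figure}

When $\beta_0<\beta_1\le\beta_2$ the shape is ergodic at every width~\cite{ams,ez}. When $\beta_1<\beta_0$ or $\beta_2<\beta_0$ it is already transient at width $2$ or $3$, respectively. Apart from boundary cases, this leaves the regime
\begin{equation}\label{eq:regime}
0<\beta_0<\beta_2<\beta_1,
\end{equation}
which we assume from now on. Here raising one column can slow down another, so the usual monotone coupling between crystals is not available.

Call a column a \emph{pit} if it has two higher neighbours. While a pit lasts it rises at rate $\beta_2$, and the two parts that it separates grow as independent crystals. It is therefore natural to compare $\beta_2$ with the speed $v_k$ of an ergodic crystal of width $k$. Our main results, Theorems~\ref{thm:main}, \ref{thm:phase} and~\ref{thm:all}, can be summarized as follows.

\begin{informal}
Let $\kappa$ be the first $k$ for which $v_k\ge\beta_2$, with $\kappa=\infty$ if there is none. The shape is ergodic at all widths $n\le2\kappa$. At width $2\kappa+1$ it is transient if $v_\kappa>\beta_2$, and null recurrent if $v_\kappa=\beta_2$. Moreover, $\kappa=\infty$ if $\beta_2^2\ge2\beta_0\beta_1$, while $\kappa<\infty$ if $\beta_2^2\le\beta_0\beta_1/18$. If $\beta_2/\beta_0$ is not an integer and $\beta_1$ is large, then $\kappa=\lceil\beta_2/\beta_0\rceil$ and every width $n>2\kappa$ is transient.
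\end{informal}

For $\kappa<n\le2\kappa$ the crystal can contain a block that outruns a pit, so a comparison with $\beta_2$ alone does not prove ergodicity. We show that the columns left behind by such a block pursue it at the full speed $\beta_1$. This fact, and the bounds on the speeds of blocks, hold only on average over time. We turn them into drift inequalities valid in every state by adding correctors to the heights, and then combine the corrected heights in one Lyapunov function.

\begin{remark}
The criterion is exact, but we have no closed formula for $v_k$ when $k\ge3$. We also do not know whether $v_k>\beta_2$ implies $v_{k+1}>\beta_2$. For this reason the widths $n>2\kappa+1$ are classified completely only under the hypotheses of Proposition~\ref{prop:transient}(b), with $m=\kappa$, which we verify in Theorem~\ref{thm:all}(a).
\end{remark}

Sections~\ref{sec:crystal} and~\ref{sec:method} describe earlier work. Section~\ref{sec:model} contains the definitions and formal statements. We prove the recurrence classification in Section~\ref{sec:proofs}, and the estimates on speeds in Section~\ref{sec:speeds}. Appendix~\ref{sec:app} contains three general lemmas on correctors and Lyapunov functions.

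\subsection{Motivation 1: Stability of a growing crystal}\label{sec:crystal}

Gates and Westcott~\cite{gw1,gw2} introduced the model in their study of polymer crystallization. The three rates correspond to starting a new layer, extending a layer, and closing a gap between two pieces of a layer. They found the stationary law when $\beta_0<\beta_2$ and $\beta_1=(\beta_0+\beta_2)/2$. Andjel, Menshikov and Sisko~\cite{ams} proved ergodicity for general increasing rates.

The closest work to ours is that of Ezanno~\cite{ez}, who describes the determination of recurrence and ergodicity as the main problem for the model. In the regime~\eqref{eq:regime} he gave sufficient conditions for ergodicity. These cover widths up to about $\beta_2/\beta_0$, and all widths when $\beta_2$ exceeds a constant multiple of $\sqrt{\beta_0\beta_1}$. He also found transience for $n\ge5$ when $\beta_2<2\beta_0$ and $\beta_1$ is large. The comparison of block speeds with $\beta_2$, and the mechanism of transience through a permanent pit, come from his paper.

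We obtain matching conditions in the two directions. In particular, for large $\beta_1$ the threshold width is about $2\beta_2/\beta_0$, and transience occurs for $\beta_2$ up to order $\sqrt{\beta_0\beta_1}$. So the order of magnitude in Ezanno's condition for all widths cannot be improved.

\subsection{Motivation 2: Drifts that depend on an ergodic coordinate}\label{sec:method}

The shape is a random walk on $\Z^{n-1}$ whose jump rates depend only on the signs of its coordinates. Far from the origin, the drift of the large coordinates of such a walk is modulated by the small ones; see~\cite{fmm} for the general theory. The simplest instance is a walk on a half-strip. There one can remove the modulation by shifting the large coordinate by a solution of a Poisson equation, and this remains effective when the averaged drift vanishes~\cite{lw,cmw}.

We use the same kind of shift. In our setting the modulating chain is the shape of a narrower crystal. Its state space is not compact, and its ergodicity is part of what must be proved, so the correctors are constructed by induction on the width.

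\section{The crystal growth model}\label{sec:model}
\subsection{Construction and notation}

For $x\in\Z^n$, let $\nu_i(x)$ be the number of neighbours $j$ of $i$ with $x_j>x_i$. Unless stated otherwise the boundary is \emph{free}: the neighbours of $i$ are those of $i\pm1$ that lie in $\{1,\dots,n\}$. The process $(X(t),t\ge0)$ has generator
\[
\cL_nF(x)=\sum_{i=1}^n\beta_{\nu_i(x)}\bigl(F(x+e_i)-F(x)\bigr).
\]
In the \emph{periodic} process, defined for $n\ge3$, columns $1$ and $n$ are also neighbours.

To construct either process, give each column a Poisson clock of rate $\beta_1$, with independent marks uniform on $[0,\beta_1]$. Column $i$ grows when its clock rings with a mark at most $\beta_{\nu_i}$.

Write $\rho(x):=\max x-\min x$, and let $\tau_0$ be the first time at which $\rho(X(t))=0$. Only finitely many shapes have $\rho$ below a given bound. We call a width ergodic, null recurrent, or transient if the shape chain has that property.

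A function $F$ is a \emph{shape function} if it is unchanged when all columns are raised by one, and a \emph{height function} if it then increases by one. It is \emph{Lipschitz} if $F(x+e_i)-F(x)$ is bounded. For Lipschitz $F$,
\begin{equation}\label{eq:mart}
F(X(t))-F(X(0))-\int_0^t\cL_nF(X(s))\ud s
\end{equation}
is a martingale with bounded jumps and variance $O(t)$.

Suppose that width $k$ is ergodic, with stationary law $\pi$. By~\eqref{eq:mart} and the ergodic theorem, $F(X(t))/t\to\pi(\cL_kF)$ a.s.\ for each Lipschitz shape or height function $F$. The limit vanishes for shape functions, by recurrence. Hence there is a \emph{speed} $v_k$ such that
\begin{equation}\label{eq:speed}
\pi(\cL_kF)=\begin{cases}0&\text{if $F$ is a Lipschitz shape function},\\ v_k&\text{if $F$ is a Lipschitz height function}.\end{cases}
\end{equation}
In particular $X_i(t)/t\to v_k$ for every $i$. We have $v_1=\beta_0$, and $v_k<\beta_1$ because $\pi$ charges the flat shape.

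The letters $c,C$ denote positive constants, which may depend on the rates and the width and may change between occurrences.

\subsection{Recurrence classification}

Call width $k$ \emph{slow} if it is ergodic and $v_k<\beta_2$, and \emph{fast} if it is ergodic and $v_k>\beta_2$. Define
\[
\kappa:=\inf\{k\ge1:k\text{ is not slow}\}\in\{2,3,\dots\}\cup\{\infty\}.
\]

\begin{theorem}\label{thm:main}
Suppose that~\eqref{eq:regime} holds.
\begin{enumerate}
\item Every width $n\le2\kappa$ is ergodic, and $\rho$ has an exponential moment under its stationary law. In particular, if $\kappa<\infty$ then $v_\kappa$ exists and $v_\kappa\ge\beta_2$.
\item If $\kappa<\infty$, then width $2\kappa+1$ is transient when $v_\kappa>\beta_2$ and null recurrent when $v_\kappa=\beta_2$.
\item The periodic process is ergodic for $3\le n\le\kappa$. If $\kappa<\infty$, it is not ergodic for $n=\kappa+1$, and it is transient at this width when $v_\kappa>\beta_2$.
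\end{enumerate}
\end{theorem}

Thus, for either boundary condition, all widths are ergodic if and only if $\kappa=\infty$. The next result supplies further transient widths.

\begin{proposition}\label{prop:transient}
Suppose that~\eqref{eq:regime} holds.
\begin{enumerate}
\item Let $k_1,\dots,k_s$ be fast, and put $N=\sum_i(k_i+1)$. The periodic process of width $N$ is transient. If $s\ge2$, so is the free process of width $N-1$.
\item If all widths from $m$ to $\lceil3m/2\rceil$ are fast, then every width $n\ge2m+1$ is transient.
\end{enumerate}
\end{proposition}

\subsection{The phase diagram}

We now give conditions directly in terms of the rates. Put
\[
a:=\beta_2/\beta_0>1,\qquad b:=\beta_2/\beta_1<1.
\]

\begin{theorem}\label{thm:phase}
Suppose that~\eqref{eq:regime} holds. Then $\kappa\ge(a-b)/(1-b)>a$. Moreover, the following statements hold.
\begin{enumerate}
\item If $\beta_2^2>\beta_0(2\beta_1-\beta_0)$, then every width is ergodic.
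\item If $\beta_2^2\le\beta_0\beta_1/18$, then $\kappa\le1+3a/2$, and infinitely many widths are transient.
\end{enumerate}
\end{theorem}

When $\beta_1$ is larger still, we can locate the transition in $n$.

\begin{theorem}\label{thm:all}
Suppose that~\eqref{eq:regime} holds.
\begin{enumerate}
\item If $17a^2b<\operatorname{dist}(a,\Z)$, then width $n$ is ergodic for $n\le2\lceil a\rceil$ and transient for all $n>2\lceil a\rceil$.
\item If $a\ge14$ and $ab\le1/190$, then width $n$ is ergodic for $n\le2a$ and transient for all $n\ge2a(1+19ab)+3$.
\end{enumerate}
\end{theorem}

\begin{example}
Since $\kappa\ge2$, the widths $n\le4$ are always ergodic. Identity~\eqref{eq:identity} below gives
\[
v_2=\frac{2\beta_0\beta_1}{\beta_0+\beta_1}.
\]
So width $5$ is ergodic, null recurrent, or transient according as $\beta_2$ is greater than, equal to, or less than the harmonic mean of $\beta_0$ and $\beta_1$.
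\end{example}

\section{Proofs for the recurrence classification}\label{sec:proofs}

We first bound the growth of the highest column from above (Section~\ref{sec:max}), and the growth of a column beside a much higher one from below (Section~\ref{sec:wall}). These bounds give ergodicity in Section~\ref{sec:erg}. The last two subsections treat the non-ergodic cases.

\subsection{The highest column}\label{sec:max}

A \emph{corrected maximum} of width $k$ with drift at most $u$ is a height function $M$ on $\Z^k$ such that $M(x)-\max x$ is bounded and $\cL_kM\le u$ everywhere. Such a function is automatically Lipschitz.

\begin{proposition}\label{prop:max}
Suppose that widths $1,\dots,k$ are ergodic and that $u>\max_{j\le k}v_j$. Then there is a corrected maximum of width $k$ with drift at most $u$.
\end{proposition}

The following lemma deals with shapes that are far from flat.

\begin{lemma}\label{lem:split}
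Consider the free or periodic process of width $k$. Suppose that each width $j<k$ has a corrected maximum with drift at most $u$, where $u>0$. Then for each $\eps>0$ and each sufficiently large $T$ there is $K$ such that
\[
\E_x\max X(T)\le\max x+(u+\eps)T\quad\text{whenever }\rho(x)\ge K.
\]
\end{lemma}

\begin{proof}
If $\rho(x)\ge kD$, the columns split into two non-empty sets, high and low, such that each high column exceeds each low one by at least $D$. Let $B$ be the event that there are fewer than $D$ rings in total by time $T$.

On $B$, the low columns stay strictly below the high ones until time $T$. Hence each maximal run $I$ of high columns coincides with a free process $X^I$ of width $|I|<k$, driven by the same clocks. Applying~\eqref{eq:mart} to its corrected maximum gives
\[
\E\bigl(\max X^I(T)-\max x-uT\bigr)^+\le C(1+\sqrt T).
\]
Off $B$, the increase of the maximum is at most the number of rings. For fixed $T$, the contribution of this event to the expectation tends to zero as $D\to\infty$. Sum over $I$, and choose first $T$ and then $D$ large.
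\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:max}]
For $k=1$ take $M(x)=x_1$. Let $k>1$, and for the moment assume only that $u>\max_{j<k}v_j$. By induction, Lemma~\ref{lem:split} and Lemma~\ref{lem:average}, there is a height function $\bar M$ with $\bar M-\max$ bounded, such that $g:=\cL_k\bar M$ is at most $u$ outside a finite set of shapes. The function $g$ is bounded, and $\pi(g)=v_k$.

Let $A$ be a finite set containing the exceptional shapes and the flat shape, and put $g_A:=(g-u)\ind_A$. Lemma~\ref{lem:poisson} provides a bounded solution of
\[
\cL_k\psi_A=-g_A+\frac{\pi(g_A)}{\pi(A)}\ind_A.
\]
With $C$ independent of $A$, it satisfies
\begin{equation}\label{eq:corrected}
\cL_k(\bar M+\psi_A)\le u+\frac{\pi(g_A)^+}{\pi(A)},\qquad \|\psi_A\|_\infty\le C\max_{x\in A}\E_x\tau_0.
\end{equation}
As $A$ exhausts the shapes, $\pi(g_A)\to v_k-u$. So if also $u>v_k$, we may take $M=\bar M+\psi_A$ with $A$ large.
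\end{proof}

\subsection{Growth beside a wall}\label{sec:wall}

The \emph{walled} process of width $i$ is the free process modified so that column $i$ always has one extra higher neighbour, on its right. Denote its generator by $\Lw_i$.

For $x\in\Z^n$ define the \emph{lags}
\[
L_i:=\max_{j<i}x_j-x_i\quad(i>1),\qquad R_i:=\max_{j>i}x_j-x_i\quad(i<n),
\]
and set $L_1=R_n=0$. The largest lag is $\rho(x)$. We use two elementary facts, together with their mirror images.
\begin{description}
\item[(F1)] If $x_{i+1}>x_i$, then columns $i+1,\dots,n$ have the rates of a free process, and columns $1,\dots,i$ have those of a walled process. In particular, column $i$ has rate at least $\beta_2$.
\item[(F2)] If $x_{i+1}\le x_i$, then $R_i\le R_{i+1}^+$.
\end{description}

Suppose that widths $1,\dots,m$ are slow. For some $\eps>0$, Proposition~\ref{prop:max} gives corrected maxima $M_1,\dots,M_m$ with drift at most $\beta_2-\eps$. Define
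\begin{equation}\label{eq:outer}
\tilde L_j:=M_{j-1}(x_1,\dots,x_{j-1})-x_j,\qquad 2\le j\le m+1.
\end{equation}
Then $\tilde L_j-L_j$ is bounded. In a free or walled process of width at least $j$, the drift of $\tilde L_j$ is at most $-\eps$ when $x_{j-1}>x_j$. Otherwise $L_j\le L_{j-1}^+$. Thus the list $\tilde L_2,\tilde L_3,\dots$ satisfies the hypothesis of Lemma~\ref{lem:ordered}.

\begin{proposition}\label{prop:wall}
Suppose that all widths less than $i$ are slow. For each $\eps>0$ there are a Lipschitz height function $\Phi_i$ on $\Z^i$ and a constant $C$ such that
\[
\Lw_i\Phi_i\ge\beta_1-\eps,\qquad -C\le x_i-\Phi_i(x)\le C\Bigl(1+\max_{j\le i}L_j^+\Bigr).
\]
\end{proposition}

\begin{proof}
For $i=1$ take $\Phi_1=x_1$. Otherwise put $h:=x_i-x_{i-1}$, and write $h_t$ for its value along the walled process. Column $i$ has rate $\beta_1$ when $h\ge0$, and $\beta_2$ when $h<0$. We show that the second case is rare.

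First consider the time spent at $h=0$. For an integer $J\ge1$, let $q(h):=((J-h^+)^+)^2$. No column has rate above $\beta_1$, and $q$ is non-increasing, so $\Lw_iq\le2\beta_1$ when $h\ge1$. Also $\Lw_iq=-(2J-1)\beta_1$ when $h=0$, and $\Lw_iq=0$ when $h<0$. Taking $J=\lceil\sqrt T\rceil$ and using~\eqref{eq:mart}, we obtain
\begin{equation}\label{eq:localtime}
\int_0^T\P_x(h_t=0)\ud t\le C\sqrt T\qquad\text{for all $x$ and all $T\ge1$}.
\end{equation}
Fix $D\ge1$. From any state with $-D\le h<0$, there is probability at least $c_D>0$ that during the next unit of time column $i$ grows exactly $|h|$ times and no other column grows. So~\eqref{eq:localtime} bounds the expected time in $\{-D\le h<0\}$ before $T$ by $C_D\sqrt T$.

Let $W$ be the function that Lemma~\ref{lem:ordered} associates with $\tilde L_2,\dots,\tilde L_i$. By~\eqref{eq:W3} we can choose $K$ and $\lambda$ so that
\[
F:=x_i-\lambda\log W\quad\text{satisfies}\quad\Lw_iF\ge\beta_1\ \text{ on }\{W>K\}.
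\]
If $W(x)\le K$, then $\sup_t\E_xW(X(t))\le C$ by~\eqref{eq:W1}. Since $L_i\ge-h$, this gives $\P_x(h_t<-D)\le Ce^{-cD}$. Letting $T\to\infty$ and then $D\to\infty$, we find that the expected time in $\{h<0\}$ before $T$ is $o(T)$, uniformly on $\{W\le K\}$. Therefore
\[
\E_xF(X(t))-F(x)\ge\beta_1t-o(T),\qquad\text{uniformly in $t\le T$ and $W(x)\le K$}.
\]
The strong Markov property at the first visit to $\{W\le K\}$ extends this bound, with $t=T$, to all $x$. Now take $T$ large and apply Lemma~\ref{lem:average} to $F$. The bounds on $x_i-\Phi_i$ follow from $0\le\log W\le C(1+\max_{j\le i}L_j^+)$.
\end{proof}

\subsection{Ergodicity}\label{sec:erg}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Suppose that widths $1,\dots,m$ are slow and that $n\le2m+2$. By induction we may assume that all widths less than $n$ are ergodic.

Call $L_i$ \emph{outer} if $i-1\le m$, and $R_i$ outer if $n-i\le m$. Call the other lags \emph{inner}. We correct the outer lags by~\eqref{eq:outer} and its mirror image.

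If $R_i$ is inner, then $n-i\ge m+1$, and hence $i-1\le m$. So Proposition~\ref{prop:wall} applies to the first $i$ columns. All speeds are less than $\beta_1$. Thus, for small $\eps>0$, Proposition~\ref{prop:max} gives a corrected maximum $M'_{n-i}$ with drift at most $\beta_1-2\eps$. Define
\begin{equation}\label{eq:inner}
\tilde R_i:=M'_{n-i}(x_{i+1},\dots,x_n)-\Phi_i(x_1,\dots,x_i).
\end{equation}
This is a Lipschitz shape function with $\tilde R_i\ge R_i-C$. If $x_{i+1}>x_i$, then $\cL_n\tilde R_i\le-\eps$ by (F1). Otherwise (F2) gives
\[
\tilde R_i\le R_{i+1}^++C\Bigl(1+\max_{j\le i}L_j^+\Bigr),
\]
and every $L_j$ here is outer. Correct the inner $L_i$ symmetrically.

List the corrected outer lags first and the inner ones afterwards. Within each group, take the $\tilde L_i$ in increasing order of $i$ and the $\tilde R_i$ in decreasing order. This list satisfies the hypothesis of Lemma~\ref{lem:ordered}, and its largest member lies between $\rho-C$ and $C(1+\rho)$. We obtain a shape function $W$ with
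\begin{equation}\label{eq:lyap}
\cL_nW\le C-cW,\qquad c\rho-C\le\log W\le C(1+\rho).
\end{equation}
By~\eqref{eq:W3}, the drift of $\log W$ is uniformly negative outside a finite set of shapes. Foster's criterion gives ergodicity and the first bound in
\begin{equation}\label{eq:tails}
\E_x\tau_0\le C(1+\rho(x)),\qquad\pi(e^{c\rho})<\infty.
\end{equation}
The second bound follows from~\eqref{eq:W1} and Fatou's lemma.
\end{proof}

\begin{proof}[Proof of ergodicity in Theorem~\ref{thm:main}(c)]
All widths less than $n$ are slow. By Proposition~\ref{prop:max} and Lemma~\ref{lem:split}, there is $\eps>0$ such that
\[
\E_x\max X(T)\le\max x+(\beta_2-\eps)T
\]
when first $T$ and then $\rho(x)$ are large. We need a matching bound for the minimum.

Keep the notation of the proof of Lemma~\ref{lem:split}. Let $P_j(t)$ count the rings at $j$ with marks at most $\beta_2$, and put $Z:=\max_j\sup_{t\le T}|P_j(t)-\beta_2t|$. Column $j$ grows at each such ring if it has a higher neighbour. We claim that, on $B$, a low column $j$ at distance $d$ from the high set satisfies
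\[
X_j(t)\ge\min x+\beta_2t-2dZ\qquad(t\le T).
\]
For $d=1$ this holds because $j$ always has a higher neighbour. For $d>1$, take a neighbour $j'$ at distance $d-1$. Let $s$ be the supremum of the times up to $t$ at which $X_j\ge X_{j'}$, with $s=0$ if there are none. By induction $X_j(s)\ge\min x+\beta_2s-2(d-1)Z$. Also $X_j(t)-X_j(s)\ge P_j(t)-P_j(s)$, which proves the claim.

Hence $\E_x\min X(T)\ge\min x+\beta_2T\,\P(B)-C\sqrt T$. For suitable $T$, we get $\E_x\rho(X(T))\le\rho(x)-1$ outside a finite set of shapes. Lemma~\ref{lem:average} and Foster's criterion complete the proof.
\end{proof}

\subsection{Long-lived pits}

\begin{proof}[Proof of Proposition~\ref{prop:transient}]
Take independent free processes of widths $k_1,\dots,k_s$, started flat at height $D$. Arrange them in a row or a cycle, separated by single columns that follow independent Poisson processes of rate $\beta_2$ started at $0$. This system has the law of the crystal until one of the separating columns ceases to be a pit.

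Each column of each block has speed greater than $\beta_2$. For large $D$, therefore, with positive probability the separating columns remain pits for ever, and $\rho\to\infty$. This proves (a).

For (b), put $K=\lceil3m/2\rceil$. Sums of $s$ integers from $[m+1,K+1]$ fill the integer interval $[s(m+1),s(K+1)]$. For $s\ge2$ there are no gaps between these intervals, since $s(K-m)\ge m$. Now apply (a).
\end{proof}

This proves the assertions of transience in Theorem~\ref{thm:main}. For the rest of Section~\ref{sec:proofs} we assume that
\begin{equation}\label{eq:critical}
k:=\kappa<\infty\quad\text{and}\quad v_k=\beta_2.
\end{equation}
The next proof adapts the product-martingale argument for exit times from a quadrant; compare~\cite{khp}.

\begin{lemma}\label{lem:null}
Under~\eqref{eq:critical}, neither the free process of width $2k+1$ nor the periodic process of width $k+1$ is ergodic.
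\end{lemma}

\begin{proof}
By Lemma~\ref{lem:poisson} and~\eqref{eq:tails}, there is a height function $G=x_1+\psi$ on $\Z^k$ with $\cL_kG=\beta_2$ and $|G-x_i|\le C(1+\rho)$ for all $i$. Here $\psi$ vanishes on the flat shape. Let $W$ be as in~\eqref{eq:lyap} for width $k$.

Take independent free processes $Y,Y'$ of width $k$, started flat at height $D\ge1$, and an independent Poisson process $P$ of rate $\beta_2$. Let $\tau$ be the first time that $P$ reaches $\min(Y_k,Y'_1)$. Until $\tau$, the triple $(Y,P,Y')$ is a crystal of width $2k+1$. If that width is ergodic, then $\E\tau<\infty$.

The martingales $A:=G(Y)-P$ and $A':=G(Y')-P$ start at $D$ and have covariation $\langle A,A'\rangle_t=\beta_2t$. Since $(1+\rho)^2\le CW$, inequality~\eqref{eq:W2} gives $\E\langle A\rangle_\tau\le C(1+\E\tau)$, and similarly for $A'$. The stopped martingales are thus bounded in $L^2$. Writing $\Sigma:=D^2+\E\tau$, we have
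\[
\E[A_\tau A'_\tau]=D^2+\beta_2\E\tau\ge c\Sigma,\qquad \E[A_\tau^2+(A'_\tau)^2]\le C\Sigma.
\]
At time $\tau$, the smaller of $|A|$ and $|A'|$ is at most $C(1+\rho(Y)+\rho(Y'))$. For any $\eta>0$ we have $(1+\rho)^2\le\eta W+C_\eta$, so~\eqref{eq:W2} bounds the second moment of this minimum by $C(\eta\Sigma+C_\eta)$. The Cauchy--Schwarz inequality now yields
\[
c\Sigma\le C\sqrt{\Sigma\,(\eta\Sigma+C_\eta)}.
\]
This fails if we take $\eta$ small and then $D$ large.

In the periodic case, let $\tau$ be the first time that $P$ reaches $\min(Y_1,Y_k)$, and take $A'=A$. Then $\E A_\tau^2\ge D^2+\beta_2\E\tau$, and the same argument applies.
\end{proof}

\subsection{Recurrence in the critical case}

It remains to prove that, under~\eqref{eq:critical}, width $n=2k+1$ is recurrent. We deduce this from the following estimate.

\begin{proposition}\label{prop:collapse}
Assume~\eqref{eq:critical} and let $n=2k+1$. Start from a state with $\rho=r$. With probability tending to $1$ as $r\to\infty$, uniformly in the state, there is a time $t\le r^3$ at which $\rho(X(t))\le r^{0.7}$.
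\end{proposition}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
Let $\zeta$ be the first time at which $\rho\le r^{0.7}$, truncated at $r^3$. The increase in $\rho$ is at most the number of rings. So Proposition~\ref{prop:collapse} and the Cauchy--Schwarz inequality give
\[
\E_x\log\bigl(1+\rho(X(\zeta))\bigr)\le(0.7+o(1))\log r\le\log(1+r)
\]
for all $r$ larger than some $r_0$. Sampled at successive stopping times of this form, $\log(1+\rho)$ is a non-negative supermartingale until $\rho\le r_0$.

If the shape were transient, then from some state, with positive probability, $\rho$ would stay above $r_0$ and tend to infinity. This contradicts supermartingale convergence. So width $2k+1$ is recurrent, and it is null recurrent by Lemma~\ref{lem:null}.
\end{proof}

The idea behind Proposition~\ref{prop:collapse} is that a central pit keeps closing, since its depth has zero drift. After each closure, the central column has a chance to climb all the way to its higher neighbour before the pit forms again.

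\begin{proof}[Proof of Proposition~\ref{prop:collapse}]
Constants do not depend on $r$, and `with high probability' has the uniform meaning in the statement. Let $z:=k+1$ be the central column.

\medskip\noindent\emph{Step 1: pathwise bounds.}
We now divide the lags into three groups. The \emph{outer} lags are $L_i$ for $i<z$ and $R_i$ for $i>z$. The \emph{central} lags are $L_z$ and $R_z$. The rest are \emph{inner}. Widths less than $k$ are slow and widths less than $n$ are ergodic, so we can correct the outer and inner lags by~\eqref{eq:outer} and~\eqref{eq:inner}.

For the central lags, use~\eqref{eq:corrected} with $u=\beta_2$ and $A=\{\rho\le C_0\log r\}$. Since $\pi(g)=u$, we have $|\pi(g_A)|\le C\pi(A^{\mathrm c})$. By~\eqref{eq:tails}, for $C_0$ large we obtain a height function $M$ on $\Z^k$ with
\[
|M-\max|\le C\log r,\qquad\cL_kM\le\beta_2+r^{-3}.
\]
Put $\tilde R_z:=M(x_{z+1},\dots,x_n)-x_z$, and define $\tilde L_z$ symmetrically.

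List the corrected lags as $F_1,\dots,F_N$ in the order outer, central, inner, each group being ordered as in Section~\ref{sec:erg}. Set $\eps_j=0$ for the central lags, and $\eps_j=\eps$ for the others, with $\eps>0$ small. Each $F_j$ has jumps of size at most $C\log r$. By (F1) and (F2), in every state
\[
\cL_nF_j\le r^{-3}-\eps_j\qquad\text{or}\qquad F_j\le C\Bigl(\log r+\max_{l<j}F_l^+\Bigr).
\]
For $1\le T\le r^3$, let $\Omega_T$ be $\log r$ plus the largest absolute value on $[0,T]$ of the martingales~\eqref{eq:mart} associated with the $F_j$. Doob's inequality gives $\E\Omega_T\le C\sqrt T\log r$.

Write $F_j(t)$ for $F_j(X(t))$. By considering the last time before $t\le T$ at which the second alternative held, we get
\begin{equation}\label{eq:path}
F_j(t)\le C\Omega_T+\max\Bigl\{F_j(0)-\eps_jt,\ \sup_{s\le t}\Bigl(C\max_{l<j}F_l^+(s)-\eps_j(t-s)\Bigr)\Bigr\}.
\end{equation}
Induction on $j$ then shows that
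\begin{equation}\label{eq:apriori}
\sup_{t\le T}\rho(X(t))\le C\bigl(\rho(X(0))+\Omega_T\bigr).
\end{equation}

\medskip\noindent\emph{Step 2: the outer lags stay small.}
Set
\[
t_0:=r\log r,\qquad T_1:=r^{2.15},\qquad J:=r^{1.1}.
\]
Call a state \emph{regular} if $\rho\le J$ and all its outer lags are at most $\log^2r$.

Apply Lemma~\ref{lem:ordered} to the corrected outer lags alone. The resulting $W$ is initially at most $e^{Cr}$, so $\E W(X(t_0))\le C$ by~\eqref{eq:W1}. By~\eqref{eq:W2}, the probability that $W$ exceeds $r^4$ during $[t_0,r^3]$ is $O(1/r)$. Combining this with~\eqref{eq:apriori}, we see that with high probability $\rho(X(t_0))\le r\log r$ and the state is regular throughout $[t_0,t_0+T_1]$.

\medskip\noindent\emph{Step 3: the central column reaches both neighbours.}
Let $\sigma$ be the first time $t\ge t_0$ at which $\nu_z=0$ or the state is not regular. We condition on a state at time $t_0$ with $\rho\le r\log r$, and show that $\sigma\le t_0+T_1$ with high probability. The interval $[t_0,\sigma)$ splits into alternating periods with $\nu_z=2$ and $\nu_z=1$.

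Consider a period with $\nu_z=2$. Unless it begins at $t_0$, one neighbour of $z$, say the left one, is initially at height $x_z+1$. Then $L_z\le1+\log^2r$ at the start. Put $y:=\tilde L_z+C\log r$, with $C$ chosen so that $0\le y\le2J$ up to and including the end of the period. Growth of column $z$ changes $y$ by $-1$ at rate $\beta_2$. Hence, during the period,
\[
\cL_n\bigl[y(4J-y)\bigr]\le4Jr^{-3}-\beta_2\le-\beta_2/2.
\]
The conditional expected length of the period is therefore at most $CJ\log^2r$. For a period that begins at $t_0$, the bound is $CJr\log r$.

Next consider a period with $\nu_z=1$, say with $x_{z-1}\le x_z<x_{z+1}$. During it, $\cL_n\tilde R_z\le\beta_2+r^{-3}-\beta_1\le-c$ and $-C\log r\le\tilde R_z\le2J$. Its conditional expected length is thus at most $CJ$. By Chebyshev's inequality for~\eqref{eq:mart}, if $C_1$ is large then the period lasts longer than $C_1J$ with probability at most $CJ^{-1}\log^2r$.

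Throughout this period column $z$ grows at every ring of its clock. Count the rings at $z$ minus the rings at $z-1$, from the start of the period. This is a simple symmetric random walk, which stays non-negative for time $C_1J$ with probability at least $cJ^{-1/2}$. While it is non-negative, the period cannot end with column $z$ becoming a pit. So each period with $\nu_z=1$ ends at $\sigma$ with conditional probability at least $cJ^{-1/2}$.

Since $r^{0.6}J^{-1/2}\to\infty$, with high probability there are at most $r^{0.6}$ periods before $\sigma$. The expected total length of the first $\lfloor r^{0.6}\rfloor$ periods is at most
\[
CJ\bigl(r\log r+r^{0.6}\log^2r\bigr)=o(T_1).
\]
This proves the claim about $\sigma$. By Step 2, with high probability $X(\sigma)$ is regular and has $\nu_z=0$. By (F2), its central lags are then also at most $\log^2r$.

\medskip\noindent\emph{Step 4: the remaining columns catch up.}
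Restart the process at $\sigma$, and apply~\eqref{eq:path} with $T=r^{1.2}$. The outer and central $F_j$ stay below $C(\log^2r+\Omega_T)$. For $C\ge1$, $B\ge0$ and $0\le s\le t$, we have
\[
C(B-\eps s)^+-\eps(t-s)\le(CB-\eps t)^+.
\]
Induction over the inner lags therefore gives
\[
F_j(t)\le(CJ-\eps t)^++C(\log^2r+\Omega_T)\qquad(t\le T).
\]
At $t=T$ the first term vanishes for large $r$, and $\E\Omega_T\le Cr^{0.6}\log r$. Hence $\rho(X(\sigma+T))\le r^{0.7}$ with high probability.
\end{proof}

\section{Proofs for the phase diagram}\label{sec:speeds}

Throughout this section $k\ge2$ is an ergodic width, and $h_i:=x_{i+1}-x_i$ for $1\le i<k$. Let $N_j(x)$ be the number of columns with $\nu_i(x)=j$, and put $n_j:=\pi(N_j)$.

\subsection{Upper bounds on the speed}

Growth of column $i$ changes the height function $x_1+\sum_jh_j^+$ by $1-\nu_i(x)$. Applying~\eqref{eq:speed} to this function and to the mean height gives
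\[
v_k=\beta_0n_0-\beta_2n_2,\qquad kv_k=\beta_0n_0+\beta_1n_1+\beta_2n_2.
\]
It follows that
\begin{equation}\label{eq:n1}
\beta_1n_1=(k-1)v_k-2\beta_2n_2.
\end{equation}
Since $n_0+n_1+n_2=k$, we can express the speed through the mean number of pits:
\begin{equation}\label{eq:identity}
\bigl(a+(k-1)b\bigr)\frac{v_k}{\beta_2}=k-(1+a-2b)\,n_2.
\end{equation}

For a bound that is uniform in $k$, we compare with the solvable model of~\cite{gw1}, written in the bricklayer form of~\cite{bal}.

\begin{lemma}\label{lem:brick}
Every ergodic width $k$ has $v_k\le\sqrt{\beta_0(2\beta_1-\beta_0)}$.
\end{lemma}

\begin{proof}
The case $k=1$ is clear. Let $f(h)=\beta_0/2$ for $h\le0$, and $f(h)=\beta_1-\beta_0/2$ for $h>0$. Put $w:=\sqrt{f(0)f(1)}$, so that $f(h)f(1-h)=w^2$ for all $h\in\Z$. Let $Y$ be the process in which column $i$ grows at rate $f(-h_{i-1})+f(h_i)$, the missing term at either end being replaced by $w$.

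The probability measure $\mu(h)\propto(w/f(1))^{|h|}$ satisfies
\[
\mu(h+1)f(h+1)=w\mu(h)=\mu(h-1)f(1-h).
\]
Under the product measure $\mu^{\otimes(k-1)}$, consider the flow into a shape through growth of column $i$. Divided by the mass of that shape, it equals $f(h_{i-1})+f(-h_i)$, again with $w$ for a missing term. These quantities have the same sum as the growth rates, so the product measure is stationary. As $\mu(f)=w$, the speed of $Y$ is $2w$.

If $x\le y$ and $x_i=y_i$, then $\nu_i(x)\le\nu_i(y)$. The rate of column $i$ of $Y$ in state $y$ is at least $\beta_0+(\beta_1-\beta_0)\nu_i(y)\ge\beta_{\nu_i(x)}$. So the processes can be coupled with $X\le Y$, which gives $v_k\le2w$.
\end{proof}

\subsection{A lower bound on the speed}

By~\eqref{eq:identity}, we need an upper bound on $n_2$. The next lemma shows that pits are rare when columns with exactly one higher neighbour are rare.

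\begin{lemma}\label{lem:pits}
We have $(2a+1-k)\,n_2\le2(k-1)\,n_1$.
\end{lemma}

\begin{proof}
Form a word by writing, for $i=1,\dots,k-1$ in turn, $|h_i|$ copies of the sign of $h_i$. Define the Lipschitz shape function
\[
Q:=\text{length of the word}-\ind\{\text{it begins with }+\}-\ind\{\text{it ends with }-\}.
\]
We examine the effect on $Q$ of growth at column $i$.
\begin{itemize}
\item If $\nu_i=1$, the word is unchanged, or loses an initial $+$, or loses a final $-$. So $Q$ does not increase.
\item If $\nu_i=2$, a consecutive pair $-+$ is deleted. Neither indicator decreases, so $Q$ falls by at least $2$.
\item If $\nu_i=0$, a pair $+-$ is inserted, or $-$ is prefixed, or $+$ is appended. So $Q$ rises by at most $2$.
\end{itemize}
The last bound can be improved in two cases. If $N_1=N_2=0$, the crystal is flat, and $Q=0$ both before and after any jump.

If $N_1=0$ and $N_2=1$, the crystal consists of two flat blocks separated by a pit. Its word begins with $-$ and ends with $+$. Growth in a block either adds one letter without changing the indicators, or adds two letters and turns one indicator on. Thus each of the $k-1$ such jumps raises $Q$ by exactly $1$.

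When $N_1=0$ and $N_2\ge2$ we have $2N_0\le(k-1)N_2$. When $N_1\ge1$ we have $N_0\le k-1$. In all cases, therefore,
\[
\cL_kQ\le\bigl((k-1)\beta_0-2\beta_2\bigr)N_2+2(k-1)\beta_0N_1.
\]
Integrate against $\pi$, use~\eqref{eq:speed}, and divide by $\beta_0$.
\end{proof}

\subsection{Locating the transition}

\begin{proof}[Proof of Theorem~\ref{thm:phase}]
If $\kappa<\infty$, then width $\kappa$ is ergodic and $v_\kappa\ge\beta_2$. Since $1+a-2b>0$, identity~\eqref{eq:identity} gives $a+(\kappa-1)b\le\kappa$. This is the stated lower bound on $\kappa$. Part (a) follows from Lemma~\ref{lem:brick} and Theorem~\ref{thm:main}(a).

Now let $a<k<2a+1$. As $\kappa>a$, we have $k\le2\kappa$, so width $k$ is ergodic. Suppose that $v_k\le\beta_2$. Then $n_1\le(k-1)b$ by~\eqref{eq:n1}. Identity~\eqref{eq:identity} and Lemma~\ref{lem:pits} give
\[
k-a\le(k-1)b+(1+a)\,\frac{2(k-1)^2b}{2a+1-k}.
\]
Multiply by $2a+1-k$, and note that $(k-1)(2a+1-k)\le a^2$. We conclude that an integer $k\in(a,2a+1)$ is fast whenever
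\begin{equation}\label{eq:fast}
(k-a)(2a+1-k)>b\bigl(a^2+2(1+a)(k-1)^2\bigr).
\end{equation}

For (b), choose an integer $k$ within $1/2$ of $(3a+1)/2$. The left side of~\eqref{eq:fast} is then at least $a(a+2)/4$. Since $k-1\le3a/2$, the right side is at most $a^2b(11+9a)/2$, which is less than $9a^2b(a+2)/2$. So $k$ is fast if $ab\le1/18$. Hence $\kappa\le k$, and Proposition~\ref{prop:transient}(a) supplies infinitely many transient widths.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
The assertions of ergodicity follow from $\kappa>a$ and Theorem~\ref{thm:main}(a). For transience, observe that the left side of~\eqref{eq:fast} is concave in $k$, and that the right side is at most $17a^3b$ for $k\in(a,2a+1)$.

For (a), put $m=\lceil a\rceil\ge2$ and $\delta=\operatorname{dist}(a,\Z)$. At $k=m$, the left side of~\eqref{eq:fast} is at least $a\delta$. At $k=2m-1$, it is at least $2(m-1)\delta\ge a\delta$. So all widths from $m$ to $2m-1$ are fast. Since $\lceil3m/2\rceil\le2m-1$, Proposition~\ref{prop:transient}(b) applies.

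For (b), put $\eta=19ab\le0.1$. If $(1+\eta)a\le k\le1.8a$, the left side of~\eqref{eq:fast} is at least
\[
\min\{\eta(1-\eta),\,0.16\}\,a^2\ge0.9\,\eta a^2>17a^3b,
\]
so $k$ is fast. Take $m=\lceil(1+\eta)a\rceil$. Then $\lceil3m/2\rceil\le1.65a+2\le1.8a$, because $a\ge14$. Proposition~\ref{prop:transient}(b) shows that every width $n\ge2m+1$ is transient, and $2m+1\le2a(1+\eta)+3$.
\end{proof}

\appendix
\section{Correctors and Lyapunov functions}\label{sec:app}

Here $\cL$ is the generator of a free, periodic, or walled process of fixed width. The first two lemmas are standard; we include the short proofs.

\begin{lemma}\label{lem:average}
Let $F$ be Lipschitz and $T>0$, and put $\bar F(x):=T^{-1}\int_0^T\E_xF(X(t))\ud t$. Then $\bar F-F$ is bounded, and
\[
\cL\bar F(x)=T^{-1}\bigl(\E_xF(X(T))-F(x)\bigr).
\]
If $F$ is a shape or height function, so is $\bar F$.
\end{lemma}

\begin{proof}
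The rates are bounded, so $|\E_xF(X(t))-F(x)|\le Ct$. The identity is the integrated backward equation. The last assertion follows from invariance of the rates under vertical translation.
\end{proof}

\begin{lemma}\label{lem:poisson}
Suppose that the shape is ergodic, and let $g$ be a bounded shape function with $\pi(g)=0$. Then $\psi(x):=\E_x\int_0^{\tau_0}g(X(t))\ud t$ satisfies $\cL\psi=-g$ and $|\psi(x)|\le\|g\|_\infty\E_x\tau_0$. If $g$ vanishes outside a finite set $A$ of shapes, then $\|\psi\|_\infty\le\|g\|_\infty\max_{x\in A}\E_x\tau_0$.
\end{lemma}

\begin{proof}
Away from the flat shape, the equation follows by conditioning on the first jump. At the flat shape, use in addition that the expected integral of $g$ over a return cycle is a multiple of $\pi(g)=0$. The first bound is immediate. The second follows from the strong Markov property at the first visit to $A$.
\end{proof}

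In the last lemma, a maximum over an empty set is zero.

\begin{lemma}\label{lem:ordered}
Let $F_1,\dots,F_N$ be Lipschitz. Suppose that there are $\eps>0$ and $K\ge1$ such that, for each $j$ and in each state,
\[
\cL F_j\le-\eps\qquad\text{or}\qquad F_j\le K\Bigl(1+\max_{l<j}F_l^+\Bigr).
\]
Then there are $\theta_1,\dots,\theta_N>0$ for which $W:=1+\sum_je^{\theta_jF_j}$ satisfies $\cL W\le C-cW$. Moreover, $\log W$ is Lipschitz, and for all $t\ge0$ and all integrable stopping times $\tau$,
\begin{gather}
\E_xW(X(t))\le e^{-ct}W(x)+C,\label{eq:W1}\\
\E_x\Bigl[W(X(\tau))+\int_0^\tau W(X(s))\ud s\Bigr]\le C\bigl(W(x)+\E_x\tau\bigr),\label{eq:W2}\\
\cL\log W\le C/W-c.\label{eq:W3}
\end{gather}
\end{lemma}

\begin{proof}
By Taylor's theorem, we can choose $\theta_1>0$ so that
\[
\cL e^{\theta F_j}\le\theta e^{\theta F_j}(\cL F_j+\eps/2)\qquad\text{for all $j$ and all $0<\theta\le\theta_1$}.
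\]
Put $\theta_{j+1}=\theta_j/(2K)$. Under the first alternative, $\cL e^{\theta_jF_j}\le-ce^{\theta_jF_j}$.

Under the second, $\theta_jF_j\le C+\frac12\max_{l<j}\theta_lF_l^+$. Then both $e^{\theta_jF_j}$ and $\cL e^{\theta_jF_j}$ are at most $C\sqrt W$. Summing over $j$ gives $\cL W\le C\sqrt W-cW$, and the drift bound follows after changing the constants.

Inequalities~\eqref{eq:W1} and~\eqref{eq:W2} follow from Dynkin's formula, with localization and Fatou's lemma. One jump changes each term of $W$ by a bounded factor, so $\log W$ is Lipschitz. Finally, concavity of the logarithm gives $\cL\log W\le\cL W/W$, which yields~\eqref{eq:W3}.
\end{proof}

\end{document}
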